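\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remark}[lemma]{REMARK}
\newtheorem{example}[lemma]{EXAMPLE}
\newtheorem{definition}[lemma]{DEFINITION}

\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\Ha}{\mathcal H}

\title{Darning of diffusions by a flux functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of Hansen's theorem on darning and gluing of strongly stable
compacts in a Bauer space. Each prescribed exit measure of the new point defines a linear
functional, the flux, and the new harmonic kernels are projections onto the functions of flux zero.

The measures are compatible if and only if these functionals agree, and the kernels are
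compatible if and only if the null spaces are nested. This one observation yields both
directions of the theorem and the description of the new harmonic functions.
No potential theory on the darned space is needed.
\end{abstract}

\section{Harmonic kernels and regular sets}\label{intro}

Darning collapses a compact part of the state space of a Markov process to a point.
It has been studied under symmetry or duality assumptions in \cite{CF,CF-book,CP}.
Hansen \cite[Theorem 2.2]{H} removed such assumptions for diffusions by working with harmonic
kernels, and determined all possible exit distributions of the new point.
In this note we give a simpler proof of his theorem, in full generality.

The argument in \cite{H}, which is the only one we know of, has separate computations for the
necessity and the sufficiency of its compatibility condition. For the remaining assertions it
applies to the darned space a localization theorem for hyperharmonic functions
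\cite[Corollary 1.7]{H} and the resulting sheaf property. We replace the two computations and the
sheaf argument by Lemma~\ref{flux}, which comes down to the fact that a normalized linear
functional is determined by its null space. The localization theorem is not used.

The kernels are those of \cite{H}, since the theorem prescribes them, and the functions
which separate points are taken from there as well. The idea of a flux is also old.
Adjusting a boundary constant so that the flux vanishes is a device from the theory of principal
functions \cite{RS}. Flux functionals on Brelot spaces were studied by Walsh \cite{W}.
Zero flux conditions describe the generator of a symmetric darned process \cite{CF} and the
harmonic functions of planar Brownian motion with darning \cite{CFR}.
Our contribution is to read Hansen's compatibility condition as such a statement.

\begin{example}\label{skew}
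Take Brownian motion on $\mathbb R$ and collapse $[-1,1]$ to a point $x_0$. Let the new process,
started at $x_0$, reach distance $t$ on the right with probability $\alpha$ and on the left with
probability $1-\alpha$. If $h$ is continuous and affine on both sides of $x_0$, its mean
increment divided by $t$ is
\[
   \alpha h'(1+)-(1-\alpha)h'(-1-).
\]
This number, the flux of $h$, does not depend on $t$. It vanishes exactly for the harmonic
functions of the new process, a skew Brownian motion.
\end{example}

Our terminology is that of \cite{H}; see also \cite[VIII.1]{BH}. Let $X$ be a locally compact
Hausdorff space with countable base, and let $\V$ be a base of relatively compact open sets.
We write $\V(U):=\{V\in\V\colon \ov V\subset U\}$, and $\C(U)$ for the continuous real functions
on~$U$. Suppose that each $V\in\V$ carries a \emph{boundary kernel} $H_V$. This means that
$H_V(x,\cdot)$ lives on $\partial V$ if $x\in V$, and is the Dirac measure $\ve_x$ if $x\notin V$.

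A lower semicontinuous function $u>-\infty$ on an open set $U$ is \emph{hyperharmonic},
$u\in\Ha^\ast(U)$, if $H_Vu\le u$ for all $V\in\V(U)$. It is \emph{harmonic}, $u\in\Ha(U)$, if
$\pm u\in \Ha^\ast(U)$. A \emph{local choice} $\W$ on $U$ assigns to each $x\in U$ a
neighborhood base $\W(x)\subset\V(U)$. Requiring only $H_Vu(x)\le u(x)$ for $x\in U$ and
$V\in\W(x)$ gives the class $\Ha_\W^\ast(U)\supset\Ha^\ast(U)$. A left superscript $+$ selects the
nonnegative members of a class. We call $U$ a \emph{$\mathcal P$-set} if its points are
separated by ${}^+\Ha^\ast(U)$. Open subsets of $\mathcal P$-sets are $\mathcal P$-sets.

\begin{definition}\label{bauer}
The kernels $H_V$, $V\in\V$, form a \emph{normal Bauer family} if each $V\in\V$ has the
following properties.
\begin{itemize}
\item[$(H_1)$] $H_{V'}H_V=H_V$ for all $V'\in\V$ with $V'\subset V$.
\item[$(H_2)$] $H_V$ maps $\C(X)$ into itself, and $H_V1=1$.
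\item[$(H_3)$] For some local choice $\W$ on $V$, the points of $V$ are separated by
${}^+\Ha^\ast_\W(V)$.
\item[$(H_4)$] $H_Vf$ is continuous on $V$ whenever $f$ is bounded and Borel.
\end{itemize}
\end{definition}

We fix such a family. A relatively compact open set $A$ is \emph{regular} if each
$f\in\C(\partial A)$ has exactly one continuous extension $H_Af$ to $\ov A$ which is harmonic
on~$A$, and $H_Af\ge0$ for $f\ge0$. This defines a boundary kernel $H_A$ with $H_A1=1$.

Two classical facts will be used. The first is the barrier criterion \cite[Satz 4.3.3]{B66}:
a relatively compact open set $A$ with closure in a $\mathcal P$-set is regular if each
$z\in\partial A$ has an open neighborhood $N$ and a strictly positive $s\in\Ha^\ast(A\cap N)$
tending to $0$ at $z$. It serves only to show that the objects in the statement of the
theorem exist. The second is Bauer's minimum principle, whose short proof is recalled in
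Section~\ref{appendix}.

\begin{lemma}\label{min}
Let $A$ be a member of $\V$ or a regular $\mathcal P$-set. If $u>-\infty$ is lower semicontinuous
on $\ov A$ and hyperharmonic on $A$, then $H_Au\le u$ on $A$.
\end{lemma}

\section{Darning of a strongly stable compact}

\begin{definition}
A nonempty compact $K$ is \emph{strongly stable} if there are a $\mathcal P$-set $W\supset K$ and
a strictly positive $h\in\Ha(W\setminus K)$ with limit $0$ at $\partial K$.
\end{definition}

Let $K$ be strongly stable, and let $X_0$ be the quotient of $X$ in which $K$ becomes a point
$x_0$. Functions on $X_0$ are regarded as functions on $X$ which are constant on $K$.
Thus a boundary kernel for a subset of $X\setminus K$ also acts on $X_0$.
If $K$ has several pieces, they are glued together at $x_0$.

As in \cite{H}, we fix a regular $\mathcal P$-set $W_0\supset K$ for which $W_0\setminus K$ is
regular and
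\[
    g:=H_{W_0\setminus K}1_{\partial W_0}
\]
is strictly positive on $W_0\setminus K$. (One may take the union of $K$ and the part of
$\{h<c\}$ in a small neighborhood of $K$, with $c>0$ small; $h$ and $c-h$ are barriers.)
With $g:=0$ on $K$ and $g:=1$ outside $W_0$, we have $g\in\C(X_0)$. For $0<t<1$, put
\[
   U_t:=\{g<t\}\subset X_0,\qquad A_t:=U_t\setminus\{x_0\},\qquad S_t:=\{g=t\}.
\]
The sets $U_t$ form a neighborhood base of $x_0$, the sets $S_t$ are compact, and
$\partial U_t\subset S_t$.\footnote{Equality is asserted in \cite{H}, but may fail: for Brownian
motion on a metric graph, $g$ is constant along a dead end. The theorem is not affected.}
In $X$, each $A_t$ is a regular $\mathcal P$-set, with barrier $g\wedge(t-g)$, and
$\partial A_t\subset K\cup S_t$. Finally, let
\[
   Y:=\{x_0\}\cup(W_0\setminus K),\qquad \V_0:=\V(X\setminus K)\cup\{U_t\colon 0<t<1\}.
\]
For a measure $\sigma$, we write $\sigma H_{A_t}:=\int H_{A_t}(y,\cdot)\,d\sigma(y)$.

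\begin{theorem}[Hansen]\label{main}
For each $0<t<1$, let a probability measure $\sigma_t$ on $S_t$ be given.
\begin{itemize}
\item[\rm(1)] Conditions {\rm(a)} and {\rm(b)} are equivalent.
\begin{itemize}
\item[\rm(a)] The sets $U_t$ admit boundary kernels with $H_{U_t}(x_0,\cdot)=\sigma_t$ which make
$(H_V)_{V\in\V_0}$ a normal Bauer family on $X_0$.
\item[\rm(b)] The measures are \emph{compatible}: whenever $0<r<t<1$,
\begin{equation}\label{comp}
    (\sigma_rH_{A_t})|_{S_t}=(r/t)\,\sigma_t .
\end{equation}
\end{itemize}
\item[\rm(2)] Assume {\rm(a)}, and let $\Ha_0$ refer to the family on $X_0$. Then
\begin{equation}\label{formula}
   H_{U_t}(y,\cdot)=H_{A_t}(y,\cdot)|_{S_t}+(1-g(y)/t)\,\sigma_t,\qquad y\in A_t,\ 0<t<1.
\end{equation}
With respect to $\Ha_0$, the set $Y$ is a $\mathcal P$-set and $\{x_0\}$ is strongly stable.

If $W$ is an open neighborhood of $x_0$ and $h\in\C(W)$ is harmonic on $W\setminus\{x_0\}$,
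then the following are equivalent.
\begin{itemize}
\item[\rm(a$'$)] $h\in\Ha_0(W)$.
\item[\rm(b$'$)] $\int h\,d\sigma_t=h(x_0)$ for all $t$ with $\ov U_t\subset W$.
\item[\rm(c$'$)] $\int h\,d\sigma_t=h(x_0)$ for some $t$ with $\ov U_t\subset W$.
\end{itemize}
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{main}}

For $0<t<1$, let $E_t$ be the space of all $h\in\C(X_0)$ which are harmonic on $A_t$.
It contains $1$ and $g$, and $H_{A_t}h=h$ for $h\in E_t$. We define the \emph{flux} at level $t$
and its null space by
\[
    \Phi_t(h):=\frac1t\int\bigl(h-h(x_0)\bigr)\,d\sigma_t,\qquad
    N_t:=\{h\in E_t\colon \Phi_t(h)=0\}.
\]
Note that $\Phi_t(1)=0$ and $\Phi_t(g)=1$. Further, we define a Markov kernel $T_t$ on $X_0$ by
\[
     T_tf:=H_{A_t}f^t,
\]
where $f^t$ is $f$ with its value at $x_0$ replaced by $\int f\,d\sigma_t$. Then
$T_t(x_0,\cdot)=\sigma_t$, and $T_t(x,\cdot)=\ve_x$ for $x\notin U_t$. For $y\in A_t$, the
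identity $H_{A_t}g=g$ gives $H_{A_t}(y,S_t)=g(y)/t$, so $T_t(y,\cdot)$ is the right side
of~(\ref{formula}).

\begin{lemma}\label{proj}
For $f\in\C(X_0)$, the function $T_tf$ is the only member of $N_t$ which equals $f$ outside $U_t$.
In particular, $T_t$ is a projection of $\C(X_0)$ onto $N_t$.
\end{lemma}

\begin{proof}
The conditions ``$h=f$ outside $U_t$'' and ``$\Phi_t(h)=0$'' together say that $h=f^t$ outside
$A_t$. There $f^t$ is continuous, and $A_t$ is regular.
\end{proof}

\begin{lemma}\label{flux}
For $0<r<t<1$,
\[
   \text{\rm(\ref{comp})}\quad\Longleftrightarrow\quad \Phi_r=\Phi_t\ \text{on }E_t
   \quad\Longleftrightarrow\quad N_t\subset N_r
   \quad\Longleftrightarrow\quad T_rT_t=T_t .
\]
\end{lemma}

\begin{proof}
Both functionals annihilate constants, so it suffices to compare them on the functions $h\in E_t$ with
$h(x_0)=0$. Since $A_t$ is regular, their restrictions to $S_t$ exhaust $\C(S_t)$.
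Since $h=H_{A_t}h$,
\[
    r\,\Phi_r(h)=\int_{S_t}h\,d(\sigma_rH_{A_t}),\qquad\text{while}\qquad
    t\,\Phi_t(h)=\int_{S_t}h\,d\sigma_t .
\]
This is the first equivalence. The second holds because $E_t=N_t\oplus\mathbb Rg\subset E_r$ and
$\Phi_r(g)=\Phi_t(g)$. The third holds because $T_r$ and $T_t$ are projections onto $N_r$ and~$N_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose (a), and let $f\in\C(X_0)$. The function $H_{U_t}f$ lies in $E_t$, by $(H_1)$ and
$(H_2)$. It equals $f$ outside $U_t$ and $\int f\,d\sigma_t$ at $x_0$, so it lies in~$N_t$.
Hence $H_{U_t}=T_t$, by Lemma~\ref{proj}. This proves (\ref{formula}), and (b) follows from
$(H_1)$ and Lemma~\ref{flux}.

Suppose (b), and let $H_{U_t}:=T_t$. By (\ref{comp}), $\sigma_t$ lives on
$S_t\cap\partial A_t\subset\partial U_t$, so $T_t$ is a boundary kernel. The sets in
$\V(X\setminus K)$ contain no $U_r$ and keep their four properties. Consider $U_t$.
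Lemma~\ref{proj} gives $(H_2)$. Property $(H_1)$ holds for $V'=U_r$, $r\le t$, by
Lemmas~\ref{proj} and~\ref{flux}, and for $V'\subset A_t$ by Lemma~\ref{min} applied to
$\pm T_tf$, $f\in\C(X_0)$. If $f$ is Borel and $|f|\le1$, then $T_tf=H_VT_tf$ is continuous on each
$V\in\V(A_t)$, and $|T_tf-T_tf(x_0)|\le 2g/t$ on $U_t$, by (\ref{formula}). So $(H_4)$ holds.

To get $(H_3)$, we show that $Y$ is a $\mathcal P$-set. For $v\in{}^+\Ha^\ast(W_0)$, let
\[
      w:=1-g+g\wedge v .
\]
This function is lower semicontinuous on $W_0$ and hyperharmonic on $W_0\setminus K$.
Moreover, $0\le w\le1$ and $w=1$ on $K$, whence $w^t\le w$. By Lemma~\ref{min},
\[
      T_tw=H_{A_t}w^t\le H_{A_t}w\le w,\qquad 0<t<1 ,
\]
and so $w\in{}^+\Ha_0^\ast(Y)$. Let $x,y\in Y$ be points at which all these functions agree.
Taking $v=0$ we get $g(x)=g(y)=:c$. If $c=0$, then $x=y=x_0$. If $c>0$, then
$c\wedge\ve v(x)=c\wedge\ve v(y)$ for all $v$ and all $\ve>0$. Hence $v(x)=v(y)$ for all $v$, and
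$x=y$, since $W_0$ is a $\mathcal P$-set. This proves (a). The pair $Y,g$ shows that $\{x_0\}$ is
strongly stable.

Finally, let $W$ and $h$ be as in (2). Whenever $\ov U_t\subset W$, we may extend $h|_{\ov U_t}$
to a member of $E_t$. By Lemma~\ref{proj}, $T_th=h$ if and only if $\Phi_t(h)=0$. All other sets
$V\in\V_0(W)$ satisfy $H_Vh=h$ by assumption, so (a$'$) is equivalent to (b$'$).
By Lemma~\ref{flux}, the number $\Phi_t(h)$ is the same for all these $t$, so (b$'$) is equivalent
to~(c$'$).
\end{proof}

\begin{remark}{\rm
Lemma~\ref{flux} also explains how compatible measures arise (compare \cite[Proposition 2.4]{H}).
Take points $y_n\in W_0\setminus K$ tending to $x_0$, and a free ultrafilter on~$\mathbb N$.
Let $\sigma_t$ be the weak limit, along this ultrafilter, of the probability measures
$(t/g(y_n))H_{A_t}(y_n,\cdot)|_{S_t}$, which are defined for large $n$. Then
\[
     \Phi_t(h)=\lim_n\frac{h(y_n)-h(x_0)}{g(y_n)},\qquad h\in E_t .
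\]
The right side does not involve $t$, so the measures are compatible.
}
\end{remark}

\section{Appendix: The minimum principle}\label{appendix}

The following argument is Bauer's (see \cite{B61} and \cite[Korollar 1.3.7]{B66}).

\begin{proof}[Proof of Lemma \ref{min}]
Choose $\W$ on $A$ such that ${}^+\Ha_\W^\ast(A)$ separates points. Call a nonempty compact
$L\subset A$ \emph{absorbing} if it contains the support of $H_V(x,\cdot)$ for all $x\in L$ and
$V\in\W(x)$. If there were such a set, Zorn's lemma would give a minimal one, $L$.
For $v\in{}^+\Ha^\ast_\W(A)$, the set where $v|_L$ attains its minimum is again absorbing, so $v$
is constant on $L$. Thus $L=\{x\}$, which is impossible, because $H_V(x,\cdot)$ lives
on $\partial V$. So no absorbing set exists.

Now let $f\in\C(\partial A)$, $f\le u$. The function $u-H_Af$ is lower semicontinuous on $\ov A$,
hyperharmonic on $A$, and nonnegative on $\partial A$. If its minimum were negative, the set where
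it is attained would be absorbing. Hence $H_Af\le u$, and it remains to let $f$ increase to
$u|_{\partial A}$.
\end{proof}

\end{document}
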